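\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}

\begin{document}

\title[Homogeneous affine fibrations]{Group schemes and homogeneous affine fibrations over Dedekind schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a Dedekind scheme. We prove that a flat affine $S$-group scheme of finite type whose fibers are affine spaces is, Zariski-locally on $S$, an affine space. This settles the conjecture of Weisfeiler and Dolgachev for group schemes over a base of dimension one, with no condition on the residue fields; the commutative case is due to Waterhouse. The same holds for homogeneous spaces under such group schemes, with arbitrary stabilizers. If all residue fields are perfect of characteristic different from $2$, it holds for every affine fibration which is homogeneous under a smooth affine group scheme with connected fibers.
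\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a noetherian normal integral scheme. An \emph{$\Aff^{n}$-fibration} over $S$ is a flat affine morphism of finite type $X\to S$ whose fiber at every point $s$ is isomorphic to $\Aff^{n}_{\kappa(s)}$. In their study of unipotent group schemes, Weisfeiler and Dolgachev \cite{wd} showed under various additional hypotheses that a group scheme with this property is an affine space over the base. This led them to conjecture that every $\Aff^{n}$-fibration is Zariski-locally trivial \cite[3.8.3 ff.]{wd}.

For arbitrary fibrations the conjecture fails already when $\dim S=1$. We show here that over such a base it is true for the objects which gave rise to it, and for their homogeneous spaces.
\smallskip

From here on $S$ is a Dedekind scheme, that is, of dimension one. Its function field is counted among its residue fields.

\begin{thm}\label{thmIntro}
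An $\Aff^{n}$-fibration $X\to S$ is Zariski-locally trivial in each of the following cases.
\begin{enumerate}
\item $X$ is a group scheme over $S$.
\item A smooth affine $S$-group scheme with split unipotent fibers acts on $X$, transitively on the geometric fibers.
\item The residue fields of $S$ are perfect of characteristic $\neq 2$, and a smooth affine $S$-group scheme with connected fibers acts on $X$, transitively on the geometric fibers.
\end{enumerate}
If moreover $S$ is affine, then the $S$-scheme $X$ is isomorphic to a vector bundle, in case (1) to $\Lie(X)$.
\end{thm}

A vector bundle acts on itself by translations. Hence over a Dedekind ring condition (2) is necessary as well as sufficient for local triviality. By (1), every smooth affine group scheme over $\mathbb{Z}$ with connected unipotent fibers is given by a polynomial group law on $\Aff^{n}_{\mathbb{Z}}$.
\medskip

Let us place the theorem among earlier results. Kambayashi and Miyanishi \cite{km} proved the conjecture for $n=1$, and Sathaye \cite{sathaye} proved it for $n=2$ over discrete valuation rings containing $\mathbb{Q}$. Asanuma \cite{asanuma} found non-trivial $\Aff^{2}$-fibrations over discrete valuation rings of positive residue characteristic, and the recent preprint \cite{openai} gives $\Aff^{3}$-fibrations over the complex affine line which are not locally trivial. For group schemes in residue characteristic zero one can use the exponential map. In general, besides the cases treated in \cite{wd} (see also Tong's account \cite{tong}), there is the theorem of Waterhouse \cite{waterhouse}, which is part (1) for \emph{commutative} groups over a discrete valuation ring. To our knowledge the non-commutative case had remained open. The difficulty is that a composition series of the generic fiber need not extend to one with smooth connected terms: the closure of a subgroup $\Ga$ may have a non-reduced special fiber (example \ref{exGroup}).

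We follow the strategy of \cite{waterhouse}. One reaches $X$ from an affine space by a sequence of N\'eron blow-ups, or dilatations, as in \cite{ww}. One then has to turn each center into a linear subspace by a change of coordinates over the residue field which is tame, so that it lifts. What is new here is that this can be done for every orbit of a split unipotent group acting triangularly. We deduce it from a uniqueness statement: over any field, all triangular coordinate systems on a homogeneous space are tamely equivalent. Non-reduced stabilizers have to be allowed in this statement even if one only wants part (1).
\smallskip

Section \ref{sectionGroups} collects what we need on unipotent groups and additive polynomials. In section \ref{sectionTame} we prove the uniqueness of triangular coordinates (theorem \ref{thmTame}) and use it to straighten orbits (proposition \ref{propOrbit}). Section \ref{sectionStructure} contains the result over a discrete valuation ring (theorem \ref{thmLocal}), its consequences for quotients and for groups with non-split fibers, and the proof of theorem \ref{thmIntro}. It closes with an example and with remarks on the hypotheses.


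\section{Unipotent groups and their homogeneous spaces}\label{sectionGroups}

In this section and the next, $k$ is an arbitrary field. Groups over $k$ are affine of finite type, and subgroups are closed subgroup schemes, not necessarily smooth. Our general reference is \cite{dg}.

\subsection{Split groups}
We call a group \emph{split} if it has a composition series with quotients $\Ga$. Quotients of split groups are split. A smooth connected unipotent group over a perfect field is split. By a theorem of Lazard, a group which is isomorphic to $\Aff^{n}_{k}$ as a scheme is split \cite[IV, \S4, 4.1]{dg}. We also use the following result.

\begin{thm}[McNinch, \cite{mcninch}]\label{thmMcNinch}
Let $G$ be a smooth connected group whose unipotent radical is defined over $k$, acting by automorphisms on a split group $E$. Then $E$ has a filtration by $G$-stable subgroups whose successive quotients are vector groups with a linear action of $G$.
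\end{thm}

Thus if $E\neq 1$, it contains a $G$-stable vector group which is a simple $G$-module. The unipotent radical of $G$ acts trivially on such a module. For $G=E$ acting by conjugation we recover the classical fact that a non-trivial split group has a central subgroup $\Ga$.

\subsection{Homogeneous spaces}
A \emph{homogeneous space} under a smooth group $U$ is a $U$-scheme of the form $X=U/H$, where $H$ is any subgroup. Equivalently, $X$ is smooth of finite type, has a $k$-point, and $U(\bar{k})$ is transitive on $X(\bar{k})$. The functor $\Aut_{U}(X)$ of equivariant automorphisms is represented by $N_{U}(H)/H$, acting from the right. A subgroup $D$ of it has the form $H'/H$. Then $X/D=U/H'$ is again homogeneous, and $X\to X/D$ is a $U$-equivariant $D$-torsor.

\begin{lem}\label{lemCentral}
Let $V$ and $V'$ be split groups, and let $X$ be homogeneous under $U=V\times V'$. If $V$ acts non-trivially on $X$, then $\Aut_{U}(X)$ has a central subgroup $C\simeq\Ga$ which is the image of a subgroup of $V$.
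\end{lem}

\begin{proof}
Let $N$ be the kernel of the action of $V$, and let $C\simeq\Ga$ be central in the non-trivial split group $V/N$. It acts faithfully on $X$ and commutes with $U$, so it is a subgroup of $\Aut_{U}(X)$. Its points come fppf-locally from $U$, so they commute with all of $\Aut_{U}(X)$.
\end{proof}

\subsection{Additive polynomials and tame automorphisms}
An automorphism of $\Aff^{n}$ over a ring is \emph{tame} if it is a product of linear automorphisms and of substitutions $x_{j}\mapsto x_{j}+f$, where $f$ is a polynomial in the other variables. Two coordinate systems on an affine space are \emph{tamely equivalent} if they differ by a tame automorphism. If $R$ is a local ring with residue field $k$, every tame automorphism over $k$ lifts to a tame automorphism over $R$, since the generators do.

The endomorphisms of $\Ga$ are the additive polynomials. A subgroup $N\neq\Ga$ of $\Ga$ is the kernel of a non-zero additive polynomial $f$, and $f$ identifies $\Ga/N$ with $\Ga$. The next lemma is well known, and we include its short proof.

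\begin{lem}\label{lemPlane}
\begin{enumerate}
\item Every group automorphism of $\Ga^{2}$ is tame.
\item Let $D$ be a commutative group which is the sum of two distinct subgroups $A$ and $C$, both isomorphic to $\Ga$. Then there is a group isomorphism $(a_{1},a_{2}): D\to\Ga^{2}$ with $A=\lbrace a_{1}=0\rbrace$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write the automorphism as $(f_{1}(x)+g_{1}(y),f_{2}(x)+g_{2}(y))$ with $f_{i},g_{i}$ additive. If $f_{2}\neq 0$, Ore's division algorithm \cite{ore} gives $f_{1}=q\circ f_{2}+r$ with $q,r$ additive and $\deg r<\deg f_{2}$. Composing with $(u,v)\mapsto(v,u-q(v))$ replaces $(f_{1},f_{2})$ by $(f_{2},r)$. After finitely many steps $f_{2}=0$. The map then has degree $\deg f_{1}\cdot\deg g_{2}$, so $f_{1}$ and $g_{2}$ are linear and the map is tame.

(2) The group $N=A\cap C$ is the kernel of a non-zero additive polynomial $f$ on $C\simeq\Ga$. Represent the inclusion $N\to A\simeq\Ga$ by a polynomial $\lambda$ with $\deg\lambda<\deg f$. Then $\lambda(x+y)-\lambda(x)-\lambda(y)$ lies in the ideal $(f(x),f(y))$ and has degree $<\deg f$ in each variable, so it vanishes. Hence $\lambda$ is a homomorphism $C\to A$, and $(a,c)\mapsto a+\lambda(c)$ descends from $A\times C$ to a retraction $a_{2}:D\to A$. For $a_{1}$ take the projection $D\to D/A=C/N\simeq\Ga$.
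\end{proof}


\section{Triangular coordinates and tameness results}\label{sectionTame}

The aim of this section is to straighten orbits. The following example shows what has to be overcome in characteristic $p>0$.

\begin{ex}\label{exOrbit}
Let $v\in\Ga$ act on $\Aff^{2}$ by $(x_{1},x_{2})\mapsto(x_{1}+v^{p},x_{2}+v)$. The orbit of the origin is the curve $x_{1}=x_{2}^{p}$. It has degree $p$ over the $x_{1}$-axis, so no change of coordinates which preserves the first projection makes it a line. One has to pass to the coordinates $(x_{1}-x_{2}^{p},x_{2})$, in which the action is again by translations. For a curve which is not an orbit this may be impossible: the closed embedding $t\mapsto(t^{p^{2}},t+t^{p(p+1)})$ of Segre and Nagata \cite{nagata} cannot be made linear by any automorphism of the plane.
\end{ex}

We write $\sigma$ for an action morphism and $\sigma^{*}$ for its effect on functions.

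\begin{defn}
Let $U$ act on $X$. An isomorphism $(x_{1},\dotsc,x_{n}):X\to\Aff^{n}_{k}$ is a \emph{triangular system} if
$$
\sigma^{*}x_{j}-x_{j}\in k[U][x_{1},\dotsc,x_{j-1}]\quad\text{for }j=1,\dotsc,n.
$$
\end{defn}

Suppose that $X$ is homogeneous and $n\geq 1$. The translations of the last coordinate of a triangular system commute with $U$, so they form a subgroup $A\simeq\Ga$ of $\Aut_{U}(X)$. We say that the system \emph{ends with} $A$. Its first $n-1$ members are a triangular system on $X/A$.

Conversely, let $A\simeq\Ga$ be a subgroup of $\Aut_{U}(X)$, and suppose given a triangular system on $X/A$. As $X/A$ is affine, the torsor $X\to X/A$ has a trivialization $x_{n}:X\to\Ga$. The function $\sigma^{*}x_{n}-x_{n}$ is $A$-invariant, hence comes from $U\times X/A$. So the given system extends to a triangular system on $X$ which ends with $A$.

The first assertion of the next lemma is a form of Rosenlicht's theorem on homogeneous spaces (\cite{rosenlicht}, see also \cite{brion}).

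\begin{lem}\label{lemExistence}
Let $X$ be homogeneous under a split group $U$.
\begin{enumerate}
\item $X$ has a triangular system.
\item Suppose that $U=V\times\Ga$ with $V$ split, and that $V$ is not transitive on $X$. Then there is a triangular system such that $x_{1}$ is $V$-invariant and the geometric fibers of $x_{1}$ are the orbits of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\dim X$. For (1), if $U$ acts trivially then $X$ is a point. Otherwise take $C$ as in lemma \ref{lemCentral}, with $V=U$, and extend a triangular system from $X/C$ to $X$.

For (2), if $V$ acts trivially then $X=\Ga/N\simeq\Ga$ with $N$ finite, and $U$ acts by translations, so the claim is clear. Otherwise take $C$ as in lemma \ref{lemCentral}. Since $C$ comes from $V$, the orbits of $V(\bar{k})$ in $X$ are the preimages of its orbits in $X/C$. So we may apply the induction hypothesis to $X/C$ and extend the resulting system.
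\end{proof}

\begin{thm}\label{thmTame}
Let $X$ be homogeneous under a split group $U$. Then any two triangular systems on $X$ are tamely equivalent.
\end{thm}

We postpone the proof and first derive the consequence which will be used later.

\begin{prop}\label{propOrbit}
Let a split group $V$ act on $\Aff^{n}_{k}$ so that $(x_{1},\dotsc,x_{n})$ is a triangular system, and let $Y$ be the orbit of a $k$-point $Q$. Then there is a tamely equivalent coordinate system $(y_{1},\dotsc,y_{d},z_{1},\dotsc,z_{c})$ with the following properties, the ideals being taken in $k[V][y,z]$:
\begin{enumerate}
\item $Y=\lbrace z_{1}=\dotsb=z_{c}=0\rbrace$;
\item $\sigma^{*}y_{i}-y_{i}\in k[V][y_{1},\dotsc,y_{i-1}]+(z_{1},\dotsc,z_{c})$ for all $i$;
\item $\sigma^{*}z_{j}-z_{j}\in(z_{1},\dotsc,z_{j-1})$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of proposition]
We use induction on $n$, the case $n=0$ being trivial. The group $V$ acts on the space $\Aff^{n-1}_{k}$ of the first $n-1$ coordinates. Let $(y,z)$ be coordinates on that space as in the statement, for the orbit of the image of $Q$. The system $(y,x_{n},z)$ on $\Aff^{n}_{k}$ is tamely equivalent to $x$.

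Put $Z=\lbrace z=0\rbrace\subset\Aff^{n}_{k}$ and $U=V\times\Ga$, where $\Ga$ translates $x_{n}$. Then $Z$ contains $Q$ and is homogeneous under $U$, and $(y,x_{n})$ is a triangular system on it. If $V$ is transitive on $Z$, then $Y=Z$ and we are done with $y_{d+1}=x_{n}$.

Otherwise lemma \ref{lemExistence} (2) provides a second triangular system $(w,y'_{1},\dotsc,y'_{d})$ on $Z$, where $w$ is $V$-invariant and its fibers are the $V$-orbits. Subtracting a constant we may assume $w(Q)=0$. By theorem \ref{thmTame} this system is obtained from $(y,x_{n})$ by a tame automorphism of $\Aff^{d+1}_{k}$. Apply the same substitution on $\Aff^{n}_{k}$, leaving the $z_{j}$ unchanged, and set $z_{c+1}=w$. The coordinates $(y'_{1},\dotsc,y'_{d},z_{1},\dotsc,z_{c+1})$ are tamely equivalent to $x$ and satisfy (1). They satisfy (2) because $(w,y')$ is triangular on $Z$. Condition (3) is unaffected for $j\leq c$, and for $j=c+1$ it says that $w$ is $V$-invariant on $Z$.
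\end{proof}

\begin{proof}[Proof of theorem]
We use induction on $n=\dim X$ and may assume $n\geq 1$. Suppose first that two triangular systems $x$ and $x'$ end with the same subgroup $A$. Their first $n-1$ members are tamely equivalent, by the induction hypothesis for $X/A$. Two isomorphisms $A\simeq\Ga$ differ by a scalar, so $x'_{n}=\lambda x_{n}+f(x_{1},\dotsc,x_{n-1})$ with $\lambda\in k^{\times}$. Hence $x$ and $x'$ are tamely equivalent.

Now fix a central subgroup $C\simeq\Ga$ of $\Aut_{U}(X)$, which exists by lemma \ref{lemCentral}. Let $A\neq C$ be any subgroup of $\Aut_{U}(X)$ isomorphic to $\Ga$. By the first paragraph, it suffices to find one system ending with $A$ and one ending with $C$ which are tamely equivalent.

As $C$ is central, $D=AC$ is a commutative subgroup. Lemma \ref{lemPlane} (2), applied twice, gives group isomorphisms
$$
(a_{1},a_{2}),\ (c_{1},c_{2}):D\to\Ga^{2}\quad\text{with}\quad A=\lbrace a_{1}=0\rbrace,\quad C=\lbrace c_{1}=0\rbrace.
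$$
Choose a triangular system $t=(t_{1},\dotsc,t_{n-2})$ on $X/D$. Since $X/D$ is affine and $D\simeq\Ga^{2}$, we may identify the torsor $X$ with $X/D\times D$. The action of $U$ commutes with $D$, so it has the form
$$
u\cdot(\xi,\delta)=(u\xi,\ \delta+\gamma(u,\xi))
$$
for a morphism $\gamma:U\times X/D\to D$. Therefore $(t,a_{1},a_{2})$ and $(t,c_{1},c_{2})$ are triangular systems, ending with $A$ and $C$ respectively. They differ by a group automorphism of $\Ga^{2}$, which is tame by lemma \ref{lemPlane} (1).
\end{proof}


\section{The structure of homogeneous fibrations}\label{sectionStructure}

\subsection{A sequence of dilatations}

Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$.

\begin{thm}\label{thmLocal}
Let $G$ be a smooth affine $R$-group scheme with connected fibers, acting on a smooth separated $R$-scheme $X$ of finite type. Assume, for $F=K$ and for $F=k$, that the unipotent radical of $G_{F}$ is defined and split over $F$ and that $X_{F}$ is homogeneous under it. Then $X\simeq\Aff^{n}_{R}$ for some $n$.
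\end{thm}

Two consequences can be drawn at once. We use that, for $S$-schemes of finite type, an isomorphism over a local ring $\OO_{S,s}$ extends to a neighborhood of $s$.

\begin{cor}\label{corQuotient}
Let $G$ be a smooth affine $S$-group scheme with split unipotent fibers, and let $H\subset G$ be a flat closed subgroup scheme. Then $G/H$ is Zariski-locally on $S$ an affine space.
\end{cor}

\begin{proof}[Proof of corollary]
Since $\dim S=1$, the quotient is a scheme \cite[4.C]{anantharaman}. It is smooth, separated and of finite type, with fibers $G_{s}/H_{s}$. Apply the theorem at each closed point.
\end{proof}

\begin{cor}\label{corFrobenius}
Let $S$ have characteristic $p>0$, and let $G$ be a smooth affine $S$-group scheme with connected unipotent fibers. Then the pullback of $G$ along some power of the absolute Frobenius of $S$ is Zariski-locally on $S$ an affine space.
\end{cor}

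\begin{proof}[Proof of corollary]
Each fiber splits over a finite purely inseparable extension, hence after pullback along a power of Frobenius. So for each closed point $s$ the theorem applies over $\OO_{S,s}$ to some Frobenius pullback of $G$, acting on itself. As $S$ is quasi-compact, one power works for all $s$.
\end{proof}

The proof of the theorem starts from suitable coordinates on the generic fiber. If $G_{K}$ is unipotent, lemma \ref{lemExistence} provides them. In general we need the following variant.

\begin{lem}\label{lemBlocks}
Let $G$ be a smooth connected group over $K$ whose unipotent radical $U$ is defined and split over $K$. Let $X$ be a $G$-scheme which is homogeneous under $U$. Then $X$ has a coordinate system, divided into blocks $t^{(1)},\dotsc,t^{(r)}$, such that
\begin{equation}\label{eqnBlocks}
\sigma^{*}t^{(i)}=\rho_{i}\,t^{(i)}+\gamma_{i}.
\end{equation}
Here $\rho_{i}$ is the matrix of a linear representation of $G$, and the entries of $\gamma_{i}$ lie in $K[G][t^{(1)},\dotsc,t^{(i-1)}]$.
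\end{lem}

\begin{proof}
We use induction on $\dim X$, which we may assume positive. Write $X=G/H$. The kernel $N$ of the action of $U$ is normal in $G$. By theorem \ref{thmMcNinch}, $U/N$ contains a $G$-stable vector group $E=\tilde{E}/N$ on which $G$ acts through a simple representation $\rho$. As $U$ acts trivially on $E$, the group $E$ is central in $U/N$, and so it is a subgroup of $\Aut_{U}(X)$. The quotient $X'=X/E=G/H\tilde{E}$ satisfies the hypotheses of the lemma. By induction it has coordinates as required, and in particular it is affine.

Choose a section $s$ of the $E$-torsor $X\to X'$ and define $\gamma:G\times X'\to E$ by $g\,s(\xi)=\gamma(g,\xi)\cdot s(g\xi)$. Under the resulting identification $X=X'\times E$ we have $g(\xi,e)=(g\xi,\rho(g)e+\gamma(g,\xi))$. Take linear coordinates on $E$ as the last block.
\end{proof}

\begin{proof}[Proof of theorem]
Put $B=\Gamma(X,\OO_{X})$, and let $V$ be the unipotent radical of $G_{k}$. By flatness we have $B\subset B[1/\pi]=\Gamma(X_{K},\OO)$, $B/\pi B\subset\Gamma(X_{k},\OO)$ and $\Gamma(G\times_{R}X,\OO)=R[G]\otimes_{R}B$. Call a tuple $x=(x_{1},\dotsc,x_{n})$ of elements of $B$ \emph{admissible} if it satisfies the following conditions.
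\begin{enumerate}
\item[(a)] It is a coordinate system on $X_{K}$, so that $P=R[x]\subset B$ is a polynomial ring.
\item[(b)] $\sigma^{*}P\subset R[G]\otimes_{R}P$, so that $G$ acts on $\Spec P=\Aff^{n}_{R}$ and the morphism $f:X\to\Spec P$ is equivariant.
\item[(c)] The reduction of $x$ is a triangular system for the action of $V$ on $\Spec P/\pi P$.
\end{enumerate}

\emph{Step 1: there is an admissible tuple.} Take coordinates on $X_{K}$ as in lemma \ref{lemBlocks}. Every finite dimensional representation of $G_{K}$ contains a $G$-stable lattice \cite[1.5]{serre}. After a linear change within each block we may thus assume that $\rho_{i}$ has entries in $R[G]$. Since $V$ is unipotent, after a further linear change over $R$ the restriction of $\rho_{i}$ to $V$ is lower unitriangular. Now, for $i=1,\dotsc,r$ in turn, multiply the block $t^{(i)}$ by a power of $\pi$. In \eqref{eqnBlocks} this leaves $\rho_{i}$ unchanged and multiplies $\gamma_{i}$ by the same power. If the powers are large enough, all coordinates lie in $B$ and the entries of $\gamma_{i}$ lie in $R[G][t^{(1)},\dotsc,t^{(i-1)}]$. The resulting tuple is admissible.
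\smallskip

\emph{Step 2: the dilatation.} Let $x$ be admissible. As $X_{k}$ is homogeneous under $V$, its image $Y$ in $\Aff^{n}_{k}$ is the $V$-orbit of a $k$-point. Apply proposition \ref{propOrbit} and lift the tame automorphism to $R$. This gives
$$
P=R[y_{1},\dotsc,y_{d},z_{1},\dotsc,z_{c}],
$$
where the reductions of $y$ and $z$ have the properties (1)--(3) of the proposition. Since $X_{k}$ is reduced, (1) shows that the kernel of $P\to B/\pi B$ is $I=(\pi,z_{1},\dotsc,z_{c})$. In particular $w_{j}=z_{j}/\pi$ lies in $B$. We claim that $(y,w)$ is admissible. Put $P'=R[y,w]\supset P$.

Condition (a) is clear. As $R[G]$ is flat, $R[G]\otimes I$ is the kernel of $R[G]\otimes P\to R[G]\otimes B/\pi B$. This kernel contains $\sigma^{*}z_{j}=\pi\sigma^{*}w_{j}$. Hence there are $a_{jl},b_{j}\in R[G]\otimes P$ with
\begin{equation}\label{eqnDilatation}
\sigma^{*}z_{j}=\sum_{l}a_{jl}z_{l}+\pi b_{j},\qquad\text{and so}\qquad\sigma^{*}w_{j}=\sum_{l}a_{jl}w_{l}+b_{j}.
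\end{equation}
Together with $\sigma^{*}y_{i}\in R[G]\otimes P$ this proves (b).

For (c), note that the $z_{l}$ vanish in $P'/\pi P'=k[y,w]$. Thus the map $R[G]\otimes P\to k[V][y,w]$ has image in $k[V][y]$; we denote it by a bar. Property (2) gives $\overline{\sigma^{*}y_{i}}-y_{i}\in k[V][y_{1},\dotsc,y_{i-1}]$. Next, restrict the first equation in \eqref{eqnDilatation} to $V$ and read it in $(z)/(z)^{2}$, which is a free $k[V][y]$-module on the $z_{l}$. Property (3) then shows that $\bar{a}_{jj}=1$ and $\bar{a}_{jl}=0$ for $l>j$. By the second equation, the action of $V$ on $\Spec P'/\pi P'$ satisfies
$$
\sigma^{*}w_{j}-w_{j}=\sum_{l<j}\bar{a}_{jl}w_{l}+\bar{b}_{j}\in k[V][y,w_{1},\dotsc,w_{j-1}].
$$
This proves (c).
\smallskip

\emph{Step 3: the process stops.} An admissible tuple gives a section $\omega=dx_{1}\wedge\dotsb\wedge dx_{n}$ of the line bundle $\Omega^{n}_{X/R}$, which is a generator on $X_{K}$. Its order of vanishing along the prime divisor $X_{k}$ is a non-negative integer. A tame automorphism over $R$ multiplies $\omega$ by a unit, so step 2 lowers this integer by $c$. After finitely many steps we therefore reach an admissible tuple with $c=0$.

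For this tuple $f_{k}:X_{k}\to\Aff^{n}_{k}$ is an equivariant morphism between homogeneous spaces under $V$, hence faithfully flat, while $f_{K}$ is an isomorphism. By the fiberwise criterion for flatness, $f$ is faithfully flat. So $X\times_{\Aff^{n}_{R}}X$ is flat over $R$. The diagonal of $f$ is a closed immersion into this scheme and an isomorphism over $K$, hence it is an isomorphism. Thus $f$ is a faithfully flat monomorphism of finite type, that is, an isomorphism.
\end{proof}

\subsection{Transitive actions on affine space}

For part (3) of theorem \ref{thmIntro} it remains to pass from a transitive group to its unipotent radical. Let $\chi$ denote the $\ell$-adic Euler characteristic with compact supports. We recall that $\chi(Z^{T})=\chi(Z)$ whenever a torus $T$ acts on a variety $Z$ \cite{bb}.

\begin{prop}\label{propRadical}
Let $G$ be a smooth connected group over an algebraically closed field of characteristic $\neq 2$, acting transitively on $\Aff^{n}$. Then its unipotent radical $U$ is transitive.
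\end{prop}

\begin{proof}
Let $H$ be the reduced stabilizer of a point. The morphism $G/H\to\Aff^{n}$ is a universal homeomorphism. So $\chi(G/H)=1$, and $G/H$ has no connected \'etale double cover. The latter implies that $H$ has no closed subgroup of index $2$.

Let $M$ be the image of $H$ in the reductive group $L=G/U$. Let $T$ be a maximal torus of $G$, identified with its image in $L$. By the conjugacy of maximal tori in $M$, the set $(L/M)^{T}$ is empty or a single orbit of the Weyl group $W=N_{L}(T)/T$. In particular it is finite. The fibers of $G/H\to L/M$ are $U$-orbits, hence affine spaces by lemma \ref{lemExistence}. So each point of $(L/M)^{T}$ contributes $1$ to $\chi((G/H)^{T})=1$, and there is exactly one such point. It is fixed by $N_{L}(T)$. After conjugating $H$ we may assume that $N_{L}(T)\subset M$.

The set $\Psi$ of roots of $L$ occurring in $\Lie M$ is then $W$-stable. Again by conjugacy of maximal tori, $M/M^{0}=W/W'$, where $W'$ is the Weyl group of $M^{0}$. The group $W'$ is generated by reflections $s_{\beta}$ with $\beta\in\Psi$. Suppose that some root $\alpha$ is not in $\Psi$. The Coxeter group $W$ has a character which is $-1$ on the conjugates of $s_{\alpha}$ and $+1$ on all other reflections. This character is trivial on $W'$, so it defines a closed subgroup of index $2$ in $M$, and hence in $H$. This is a contradiction. Therefore $\Psi$ contains all roots, $M=L$, and $G=UH$.
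\end{proof}

\begin{proof}[Proof of theorem \ref{thmIntro}]
An $\Aff^{n}$-fibration is smooth and its fibers have rational points. In case (1) the fibers are split by Lazard's theorem, so the action by left translations puts us in case (2). In case (2) the hypotheses of theorem \ref{thmLocal} hold over the local ring of each closed point of $S$. In case (3) they hold as well: the unipotent radicals are defined and split over the residue fields because these are perfect, and they are transitive by proposition \ref{propRadical}. So $X$ is Zariski-locally trivial in all three cases.

By Bass, Connell and Wright \cite{bcw}, a finitely presented algebra which is locally a polynomial algebra is the symmetric algebra of a projective module. Hence $X$ is a vector bundle if $S$ is affine. The normal bundle of any section of a vector bundle is that bundle itself. In case (1), the unit section therefore shows that the bundle is $\Lie(X)$.
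\end{proof}

\subsection{An example, and the role of the hypotheses}

\begin{ex}\label{exGroup}
Let $R$ have characteristic $p>0$. Consider the non-commutative group law on $\Aff^{2}_{K}$ given by
$$
(a,c)\cdot(a',c')=(a+a',\ c+c'+\pi a\,a'^{p}).
$$
Put $b=(a-c^{p})/\pi$. The $b$-coordinate of a product is $b+b'-\pi^{p-1}a^{p}a'^{p^{2}}$, and that of an inverse is $-b-\pi^{p-1}a^{p(p+1)}$. So $G=\Spec R[b,c]$ is a group scheme.

A smooth connected subgroup of dimension one in $G_{K}$ is normal with commutative quotient, so it is the derived group $\lbrace a=0\rbrace$. The closure of this subgroup in $G$ is $\lbrace c^{p}+\pi b=0\rbrace$, whose special fiber is not reduced. Thus $G$ has no closed subgroup $\Ga$ at all, and it cannot be analyzed by a composition series over $R$.

In the proof of theorem \ref{thmLocal}, with $X=G$, the pair $(a,c)$ is admissible. The image of $G_{k}$ is the curve $a=c^{p}$ of example \ref{exOrbit}. Step 2 replaces $(a,c)$ by $(c,a-c^{p})$ and then by $(c,b)$, after which the process stops.
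\end{ex}

Transitivity on the special fiber cannot be dropped. Indeed, let $X$ be any $\Aff^{n}$-fibration over $R$, and let $t$ be coordinates on $X_{K}$. Since $\Gamma(X,\OO_{X})$ is finitely generated, the translations $t\mapsto t+\pi^{m}v$ define an action of $\Ga^{n}$ on $X$ for large $m$. This action is transitive on $X_{K}$, and the construction applies in particular to the non-trivial fibrations of \cite{asanuma}.

Finally, proposition \ref{propRadical} is false in characteristic $2$, where $\Sl_{2}$ acts transitively on the plane of binary quadratic forms $\alpha u^{2}+uv+\beta v^{2}$. This is the only reason for excluding that characteristic in part (3) of theorem \ref{thmIntro}, and we do not know whether the exclusion is necessary. Parts (1) and (2) hold in all characteristics.

\end{document}
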